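# Measuring subdiffusion parameters without assuming the fractional equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosztołowicz, Dworecki and Mrówczyński obtained the subdiffusion parameters $\alpha$ and $D_\alpha$ from the growth law $\delta=At^\gamma$ of a near-membrane layer, assuming that the medium obeys the fractional subdiffusion equation. We remove this assumption and admit every memory kernel of the continuous time random walk. We prove a comparison principle with an explicit stability estimate: if the concentrations in two media are ordered along one suitable curve $x=X(t)$, then their memory functions are ordered at all frequencies. For any membrane whose surface concentration tends to a positive constant, it follows that $\delta\sim At^\gamma$ at one concentration level *if and only if* the mean square displacement is asymptotically a power law with $\alpha=2\gamma$ and the corresponding $D_\alpha$. For constant surface concentration, power-law bounds on $\delta$ give sharp bounds on the whole memory function, and the exact law $\delta=At^\gamma$ forces the fractional equation.

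## I. Introduction

A medium is called subdiffusive when the mean square displacement of a particle grows as

$$\langle x^2\rangle\sim\frac{2D_\alpha}{\Gamma(1+\alpha)}\,t^\alpha \tag{1}$$

with $\alpha<1$ [1]. Kosztołowicz, Dworecki and Mrówczyński [2] determined $\alpha$ and $D_\alpha$ by letting a substance enter the medium through a membrane. They recorded the distance $\delta(t)$ at which the concentration is a fixed fraction $\kappa$ of its value at the membrane. From the fractional subdiffusion equation they derived, for long times,

$$\delta(t)=At^\gamma,\qquad \alpha=2\gamma,\qquad D_\alpha=A^2/a^2, \tag{2}$$

where $a$ is a known function of $\gamma$ and $\kappa$.

Their argument leads from the model to the growth law, whereas a measurement uses it in the opposite direction. As they point out, another model might produce the same law. Later work has made this concern more concrete. A membrane can give normal diffusion a subdiffusive mean square displacement [3], and some release experiments have been described by equations more general than the fractional one [4].

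The closest results known to us use different data. The order $\alpha$ [5], a distributed order [6] and a general completely monotone kernel [7] are determined by a time record at a fixed place, or of a fixed functional of the solution. The layer thickness is instead a level curve, and the Laplace transform in time does not separate the frequencies along it. In probability theory, the converse of the Darling–Kac theorem [8,9] deduces a power law from the convergence of an entire rescaled distribution. The layer supplies only one point of that distribution at each time.

We prove here the converse of Eq. (2) among all memory kernels. The tool is a duality in which the observation curve and the memory function exchange their roles. We combine it with an idea from Novikov's uniqueness theorem for the inverse potential problem [10]: test the difference of two bodies against a harmonic function whose boundary values tell the bodies apart. No new measurements or numerical results are reported.

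## II. Membrane system

The medium fills the half-line $x>0$ and is initially free of the substance. We describe it by

$$\frac{\partial C}{\partial t}=\frac{\partial}{\partial t}\int_0^t M(t-t')\,\frac{\partial^2C(x,t')}{\partial x^2}\,dt',\qquad \hat M(s)=\frac1{\Phi(s)}, \tag{3}$$

where a hat denotes the Laplace transform. The memory function $\Phi$ is any nonzero Bernstein function with $\Phi(0)=0$, that is,

$$\Phi(s)=cs+\int_0^\infty(1-e^{-sv})\,\mu(dv),\qquad c\ge0,\quad \mu\ge0 .$$

This is the general diffusion limit of an uncoupled continuous time random walk with small symmetric jumps [11]. The fractional equation is the case $\Phi=s^\alpha/D_\alpha$. Multi-term, distributed-order and tempered equations are also included, and no smoothness of $M$ is required.

We put

$$\psi(s)=\sqrt{\Phi(s)},\qquad L(\tau)=1/\psi(1/\tau).$$

In an unbounded medium $\langle x^2\rangle$ is nondecreasing and has the transform $2/(s\Phi)$. Hence

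$$2L(\tau)^2=\frac1\tau\int_0^\infty e^{-t/\tau}\langle x^2(t)\rangle\,dt, \tag{4}$$

so $L(\tau)$ is the diffusion length on the time scale $\tau$. Knowing $L$ is the same as knowing $M$.

The membrane enters only through the surface concentration $g(t)=C(0^+,t)$. It may therefore be thick, nonlinear or time dependent. We assume that $g$ is continuous and nonnegative on $[0,\infty)$, not identically zero, and bounded by a polynomial. We set $g(t)=0$ for $t<0$ and $g^*(t)=\sup_{t'\le t}g(t')$. For a fixed $\kappa\in(0,1)$, the thickness $\delta(t)$ is any solution of

$$C(\delta(t),t)=\kappa\,g(t). \tag{5}$$

## III. Theory

### A. General formulas

Let $\mathcal B$ be the class of nonzero functions

$$\psi(s)=\int_0^\infty(1-e^{-sv})\,\nu(dv),\qquad \nu\ge0,\quad \int\min(1,v)\,\nu(dv)<\infty .$$

They are continuous, increasing and concave. Examples are the powers $s^\gamma$ with $0<\gamma<1$, their sums, and $\ln(1+s)$.

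A composition of Bernstein functions is a Bernstein function [12], and concavity of $\Phi$ gives

$$\sqrt{\Phi(\rho s)}\le\max(1,\sqrt\rho\,)\sqrt{\Phi(s)}. \tag{6}$$

Thus $\sqrt\Phi\in\mathcal B$.

Each $\psi\in\mathcal B$ is the exponent of a subordinator, an increasing Lévy process $S_x$ with $\mathrm E\,e^{-sS_x}=e^{-x\psi(s)}$. The solution of Eq. (3) that vanishes at infinity is $\hat C=\hat g\,e^{-x\psi}$, or

$$C(x,t)=\mathrm E\,g(t-S_x). \tag{7}$$

We use Eq. (7) to define $C$ for every $\psi\in\mathcal B$. Markov's inequality, applied to $e^{-S_x/t}$ and to $1-e^{-S_x/t}$, gives

$$\Pr(S_x\le t)\le e^{1-x\psi(1/t)},\qquad \Pr(S_x>t)\le2x\psi(1/t). \tag{8}$$

All our results rest on the following estimate, in which $[z]_+=\max(z,0)$.

**Theorem 1 (comparison and stability).** *Let $\psi_1,\psi_2\in\mathcal B$, and let $C_1,C_2$ be given by Eq. (7) with the same $g$. Let the curve $X\in\mathcal B$ satisfy, for some constant $B$,*

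$$\min\{\psi_1(s),\psi_2(s)\}\,X(t)\le B+\frac{st}2\quad(s,t>0),\qquad \int_0^1\frac{g^*(t)}{X(t)}\,dt<\infty. \tag{9}$$

*Then for every $\omega>0$*

$$\int_\omega^{2\omega}\hat g(s)\min\Big\{[\psi_1(s)-\psi_2(s)]_+,\frac1{8X(1/\omega)}\Big\}ds\le6\omega e^B\int_0^\infty\big[C_2(X(t),t)-C_1(X(t),t)\big]_+\frac{e^{-\omega t/4}}{X(t)}\,dt. \tag{10}$$

*In particular, if $C_1\ge C_2$ along the curve, then $\psi_1(s)\le\psi_2(s)$ for all $s>0$.*

The proof is given in Appendices A–C. Since $X\in\mathcal B$, the curve is itself the exponent of a subordinator, whose values lie on the frequency axis. Appendix A turns weighted integrals of $C$ along $x=X(t)$ into integrals of a harmonic function of this second process along the graph $y=\psi(s)$. Appendix B constructs a nonnegative weight that detects the set where $\psi_1>\psi_2$.

The last assertion of the theorem follows from Eq. (10) because $\hat g>0$ and the $\psi_i$ are continuous.

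Conditions (9) hold automatically when $X=At^\gamma$ with $0<\gamma<1$ and one of the $\psi_i$ equals $(a/A)s^\gamma$ for some $a>0$. The other medium is then unrestricted, and one may take

$$B=\max_{z\ge0}\,(az^\gamma-z/2). \tag{11}$$

They also hold in the following situation.

**Corollary 1 (uniqueness).** *Suppose that two media obeying Eq. (3) have, up to a constant factor, the same nondecreasing surface concentration, positive for $t>0$. Suppose that at one level $\kappa$ they have the same thickness $\delta(t)$ for all $t>0$, and that $\delta\in\mathcal B$. Then their memory kernels coincide.*

*Proof.* By linearity we may take the same $g$ in both media. We verify (9) for $X=\delta$.

Monotonicity of $g$ and Eqs. (5), (7) give $\kappa\le\Pr(S_{\delta(t)}\le t)$. By (8), $\delta(t)\psi(1/t)\le K$, where $K=1+\ln(1/\kappa)$. By (6),

$$\psi(s)\delta(t)\le K\max(1,\sqrt{st}\,)\le K+K^2/2+st/2 .$$

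Next, let $dg$ include the atom $g(0)$ at zero. For $t\le1$, Eqs. (8) and (6) give

$$(1-\kappa)g(t)=\int_{[0,t]}\Pr(S_{\delta(t)}>t-t')\,dg(t')\le2\delta(t)\psi(1)\int_{[0,t]}\frac{dg(t')}{\sqrt{t-t'}} .$$

Dividing by $\delta(t)$ and integrating over $(0,1)$ gives the second condition in (9). Both concentrations equal $\kappa g$ on the curve, so Theorem 1 applies in both directions. ∎

### B. Long time limit

We first introduce the reference solution. Let $0<\gamma<1$ and $p\ge0$, and let $Z_z$ be the subordinator with exponent $s^\gamma$. For $\psi=cs^\gamma$ and $g=t^p$, scaling gives $C(x,t)=t^pF(cx/t^\gamma)$, where

$$F(z)=\mathrm E\,[1-Z_z]_+^p=\Gamma(1+p)\sum_{n=0}^\infty\frac{(-z)^n}{n!\,\Gamma(1+p-\gamma n)} .$$

For $p=0$, $[y]_+^p$ means the indicator of $y\ge0$.

The variable $Z_z$ is distributed as $z^{1/\gamma}Z_1$, and $Z_1$ has a positive density. Hence $F$ is continuous and decreases strictly from 1 to 0. We define $a=a(\gamma,p,\kappa)$ by

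$$F(a)=\kappa. \tag{12}$$

For $p=0$ this is the constant in Eq. (2), which Ref. [2] expresses through an inverse Fox function.

Let $b$ be a positive function that is regularly varying with index $\gamma$, meaning that $b(Tt)/b(T)\to t^\gamma$ as $T\to\infty$. The main example is $b=At^\gamma$, but logarithmic corrections are allowed.

**Theorem 2 (converse of the growth law).** *Let the medium obey Eq. (3) with an arbitrary $\Phi$, and let $g(t)\sim g_\infty t^p$ with $g_\infty>0$ and $p\ge0$. Then, as $t\to\infty$,*

$$\liminf\frac{\delta(t)}{b(t)}\le\liminf\frac{aL(t)}{b(t)}\le\limsup\frac{aL(t)}{b(t)}\le\limsup\frac{\delta(t)}{b(t)}. \tag{13}$$

*Moreover,*

$$\delta(t)\sim b(t)\quad\Longleftrightarrow\quad\langle x^2(t)\rangle\sim\frac{2\,b(t)^2}{a^2\,\Gamma(1+2\gamma)}. \tag{14}$$

The proof uses the function $G(x,t)=\mathrm E\,[1-S_x/t]_+^p$, which is nonincreasing in $x$.

**Lemma.** *Let $\psi\in\mathcal B$ and $\theta>0$. As $t\to\infty$:*

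*(i) if $\liminf G(\theta b(t),t)\ge\kappa$, then $\limsup b(t)\psi(1/t)\le a/\theta$;*

*(ii) if $\limsup G(\theta b(t),t)\le\kappa$, then $\liminf b(t)\psi(1/t)\ge a/\theta$.*

*Proof.* The function $\psi_T(s)=b(T)\psi(s/T)$ belongs to $\mathcal B$. With the input $t^p$ it produces the concentration $C_T(x,t)=t^pG(b(T)x,Tt)$.

For (i), fix $\theta'<\theta$. Apply Theorem 1 with

$$X=\theta't^\gamma,\qquad \psi_1=\psi_T,\qquad \psi_2=(a/\theta')s^\gamma,\qquad \omega=1 .$$

The constant (11) does not depend on $T$, and $C_2(X(t),t)=\kappa t^p$. For fixed $t$ and large $T$ we have $b(T)X(t)\le\theta b(Tt)$. Therefore $\liminf_{T\to\infty}C_T(X(t),t)\ge\kappa t^p$.

The integrand on the right of Eq. (10) thus tends to zero. It is bounded by a constant times $t^{p-\gamma}e^{-t/4}$, so the integral tends to zero as well.

Suppose that $\psi_T(1)\ge a/\theta'+\eta$ along a sequence $T\to\infty$, for some $\eta>0$. Since $\psi_T$ increases, $\psi_T-\psi_2\ge\eta/2$ on a fixed interval to the right of $s=1$. The left side of Eq. (10) then stays away from zero, which is a contradiction. Letting $\theta'\uparrow\theta$ proves (i).

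For (ii), take $\theta'>\theta$, exchange the two media, and use $\omega=1/2$ and an interval to the left of $s=1$. ∎

*Proof of Theorem 2.* We first eliminate the membrane. For each $\eta>0$ there are $K$ and $t_0$ such that

$$|g(t)-g_\infty t^p|\le\eta g_\infty t^p+K\mathbf 1_{[0,t_0]}(t),\qquad t\ge0 .$$

By Eq. (7),

$$|C(x,t)-g_\infty t^pG(x,t)|\le\eta g_\infty t^p+K\Pr(t-t_0\le S_x\le t).$$

The last probability tends to zero as $t\to\infty$, uniformly in $x$. Indeed, for $x\le x_0$ it is at most $\Pr(S_{x_0}\ge t-t_0)$. For $x\ge x_0$ it is at most $\sup_z\Pr(z\le S_{x_0}\le z+t_0)$. This supremum tends to zero as $x_0\to\infty$, as it does for the sums of any nondegenerate independent, identically distributed variables [13]. Consequently Eq. (5) implies

$$G(\delta(t),t)\to\kappa. \tag{15}$$

If $\theta<\liminf\delta/b$, then Eq. (15) and the monotonicity of $G$ give the hypothesis of (i). If $\theta>\limsup\delta/b$, they give the hypothesis of (ii). This proves Eq. (13), and hence $\delta\sim b$ implies $aL\sim b$.

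Conversely, let $aL\sim b$. Then $\psi_T(s)\to as^\gamma$, so $S_{\theta b(T)}/T$ converges in law to $Z_{a\theta}$. Hence $G(\theta b(T),T)\to F(a\theta)$. This limit is above $\kappa$ for $\theta<1$ and below $\kappa$ for $\theta>1$. By Eq. (15), $\delta\sim b$.

Finally we use Karamata's theorem [9, Theorem 1.7.1]. It says that a nondecreasing function is asymptotic to $R(t)/\Gamma(1+\rho)$, with $R$ regularly varying of index $\rho\ge0$, exactly when its Laplace–Stieltjes transform at $s=1/t$ is asymptotic to $R(t)$. By Eq. (4), $aL\sim b$ is therefore equivalent to the right side of (14). ∎

The lemma also gives a one-point criterion for attraction to a stable law.

**Corollary 2.** *Let $\xi_1,\xi_2,\dots$ be independent, identically distributed positive random variables, and let $b$ be regularly varying with index $\gamma\in(0,1)$. Suppose that*

$$\Pr(\xi_1+\dots+\xi_{\lfloor b(t)\rfloor}\le t)\to\kappa\in(0,1).$$

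*Then $\Pr(\xi_1>t)\sim a/[\Gamma(1-\gamma)b(t)]$, with $a=a(\gamma,0,\kappa)$. Thus $\xi_1$ is attracted to the positive stable law of index $\gamma$.*

*Proof.* Let $S_x$ be the sum of a Poisson number, with mean $x$, of the $\xi_j$. Its exponent is $\psi(s)=1-\mathrm E\,e^{-s\xi_1}$. By the law of large numbers for the Poisson variable, the hypothesis of (i) holds with $p=0$ for every $\theta<1$, and that of (ii) holds for every $\theta>1$. Hence $\psi(1/t)\sim a/b(t)$. For $0<\gamma<1$ this is equivalent to the stated tail behavior [9, Corollary 8.1.7]. ∎

### C. Specific boundary conditions

We now consider the two membranes of Ref. [2]. The same medium lies on both sides, and the initial concentration is $C_0$ for $x<0$. For any kernel, continuity of the flux $\hat J=-(s/\Phi)\,\partial_x\hat C$ gives $C(0^-,t)+C(0^+,t)=C_0$.

Their condition B is $J=\lambda[C(0^-,t)-C(0^+,t)]$. It yields

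$$\hat g(s)=\frac{C_0}{s\,[\,2+s/(\lambda\psi(s))\,]} .$$

If $M$ is completely monotone, then $s/\psi$ is a Bernstein function [12]. By (6) it vanishes at zero and is unbounded. Thus $2g/C_0$ is the continuous distribution function of a subordinator evaluated at an independent exponential time, and $g$ increases to $C_0/2$. Theorem 2 applies with $p=0$, whatever the value of $\lambda$.

Their condition A is $C(0^+,t)=\frac{1-\sigma}{1+\sigma}C(0^-,t)$. It gives the constant value $g=(1-\sigma)C_0/2$ for every kernel, and includes the system without a membrane. In this case no limit is needed.

**Theorem 3 (sharp bounds on all time scales).** *Let the medium obey Eq. (3) with an arbitrary $\Phi$, and let $g(t)=g_0t^p$ with $g_0>0$ and $p\ge0$. Then for every $\gamma\in(0,1)$ and every $\tau>0$*

$$\inf_{t>0}\frac{\delta(t)}{t^\gamma}\le\frac{aL(\tau)}{\tau^\gamma}\le\sup_{t>0}\frac{\delta(t)}{t^\gamma}. \tag{16}$$

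*In particular, $\delta(t)=At^\gamma$ for all $t>0$ if and only if $\Phi(s)=s^\alpha/D_\alpha$ with $\alpha=2\gamma$ and $D_\alpha=A^2/a^2$.*

*Proof.* Suppose that $\delta(t)\ge At^\gamma$ for all $t$, with $A>0$. Since $C$ is nonincreasing in $x$, we have $C(At^\gamma,t)\ge\kappa g(t)$. By Eq. (12), $\kappa g(t)$ is the concentration on the same curve for the exponent $(a/A)s^\gamma$. Theorem 1 gives $\psi(s)\le(a/A)s^\gamma$, which is the lower bound in (16). Exchanging the two media gives the upper bound.

If $\delta=At^\gamma$, the two bounds fix $\psi$. The reverse implication is Eq. (12). ∎

The fractional equation attains both bounds in (16), so neither can be improved.

## IV. Values of $\alpha$ and $D_\alpha$

Take $b=At^\gamma$ in Theorem 2. A layer that grows as $At^\gamma$ then implies Eq. (1) with the parameters (2). For $p=0$ these are exactly the formulas of Ref. [2], now obtained without assuming that the kernel is a power or is asymptotic to one. If the surface concentration grows as $t^p$, the relation $\alpha=2\gamma$ is unchanged, and only the constant $a$ must be recalculated from Eq. (12).

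Errors propagate in the same way as in the fractional model. Let $g$ be constant and suppose that $A_-t^\gamma\le\delta(t)\le A_+t^\gamma$ for all $t$. Theorem 3 gives

$$\frac{A_-^2}{a^2}\le\frac{s^{2\gamma}}{\Phi(s)}\le\frac{A_+^2}{a^2}\qquad\text{for all }s>0 . \tag{17}$$

The error bar that Eq. (2) assigns to the single number $D_\alpha$ therefore bounds the entire memory function.

Suppose instead that the bounds on $\delta$ are known only for $t_1\le t\le t_2$. Normalize $g=1$, so that $\hat g=1/s$, and use Eq. (10) with $X=A_-t^\gamma$. The positive part on its right side vanishes inside the window and is at most 1 outside it. Multiplying by $X(1/\omega)$, we obtain

$$\int_\omega^{2\omega}\min\Big\{\frac{[A_-\psi(s)-as^\gamma]_+}{\omega^\gamma},\frac18\Big\}\frac{ds}s\le6e^B\left[\frac{(\omega t_1)^{1-\gamma}}{1-\gamma}+\frac{4e^{-\omega t_2/4}}{(\omega t_2)^\gamma}\right], \tag{18}$$

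with $B$ given by Eq. (11). The same inequality holds with $[as^\gamma-A_+\psi(s)]_+$ in the numerator on the left.

The right side of Eq. (18) does not depend on the medium, and it is small when $t_1\ll1/\omega\ll t_2$. A sufficiently long record thus constrains the memory on the time scales inside it, whatever happens outside. The constants are not optimized, and the record of Ref. [2] is too short for Eq. (18) to be numerically informative.

## V. Final remarks

The layer method gains three properties.

1. The growth law at a single level implies the law (1) for the mean square displacement. For constant surface concentration, the exact growth law implies the fractional equation itself.
2. The long time conclusion needs no model of the membrane. Its only hypothesis concerns the surface concentration, which is recorded anyway to define $\delta$.
3. Deviations of $\delta$ from a power law bound the deviations of the memory function, with sharp constants when all times are observed.

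This settles the non-uniqueness question of Ref. [2] for power-law layers among all equations of the form (3). It does not exclude models outside that class, such as long jumps, nonlinear transport or an explicitly time-dependent diffusivity. Corollary 1 also leaves open whether a thickness curve outside $\mathcal B$ determines the kernel, since our proof uses $X\in\mathcal B$ in an essential way.

## Appendix A: Duality relation

Write $X(t)=\int(1-e^{-tv})\,\pi(dv)$. In Appendices A and B we assume that $\pi$ and the measures defining the $\psi$'s are finite and supported in $[\eta,\infty)$ for some $\eta>0$. All functions are Borel, locally bounded, and zero for negative arguments.

Let $\Lambda$ be the total mass of $\pi$. On functions of $s$ define

$$Pf(s)=\int f(s-v)\,\pi(dv),\qquad \mathcal D=\Lambda-P,\qquad T_y=e^{-y\mathcal D}\quad(y\in\mathbb R).$$

The exponential series converges uniformly on bounded intervals, and the $T_y$ form a group. The value $T_yf(s)$ depends only on the restriction of $f$ to $[0,s]$. For $y\ge0$,

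$$T_yf(s)=\mathrm E\,f(s-\Sigma_y),$$

where $\Sigma$ is the subordinator with exponent $X$. For bounded $f$ we write $\hat f(t)=\int_0^\infty e^{-st}f(s)\,ds$. Then $\widehat{\mathcal Df}=X\hat f$.

Introduce the norm

$$\|f\|=\int_0^\infty|f(s)|\,\widehat{g^*}(s)\,ds=\int_0^\infty\widehat{|f|}(t)\,g^*(t)\,dt .$$

The weight $\widehat{g^*}$ is nonincreasing, so $\|Pf\|\le\Lambda\|f\|$ and $\|\mathcal Df\|\le2\Lambda\|f\|$.

We claim that for every bounded $r$ with $\|r\|<\infty$,

$$\int_0^\infty\hat r(t)\,C(X(t),t)\,dt=\int_0^\infty\hat g(s)\,(T_yr)(s)\big|_{y=\psi(s)}\,ds. \tag{A1}$$

Let $N$ be the total mass of the measure $\nu$ defining $\psi$, and put $\mathcal Eh=Nh-\nu*h$. Equation (7) reads $C(x,\cdot)=e^{-x\mathcal E}g$. We have $|\mathcal E^ng|\le(2N)^ng^*$, and the transform of $\mathcal E^ng$ is $\psi^n\hat g$.

Apply Fubini's theorem to $e^{-st}\,\mathcal D^nr(s)\,\mathcal E^ng(t)$. This gives

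$$\int_0^\infty\hat r(t)\,X(t)^n\,\mathcal E^ng(t)\,dt=\int_0^\infty\hat g(s)\,\psi(s)^n\,\mathcal D^nr(s)\,ds .$$

On both sides the integral of the absolute value is at most $(4\Lambda N)^n\|r\|$. We may therefore multiply by $(-1)^n/n!$ and sum under the integrals. The result is Eq. (A1).

## Appendix B: Test function

We prove Eq. (10) under the assumptions of Appendix A. Put

$$m=\min(\psi_1,\psi_2),\qquad Y=\sup m<\infty,\qquad I=\{s:\psi_1(s)>\psi_2(s)\}.$$

### 1. Barrier

Let $k$ be the indicator of $[\omega/2,2\omega]$, and define

$$u=\int_0^\infty T_yk\,dy=\sum_{n\ge0}\Lambda^{-n-1}P^nk\ge0 .$$

The jumps of $\Sigma$ are at least $\eta$, and its holding times have mean $1/\Lambda$. Hence $u\le(1+2\omega/\eta)/\Lambda$. Directly from the definition,

$$\mathcal Du=k,\qquad \hat u=\hat k/X,\qquad u-T_yu=\int_0^yT_{y'}k\,dy'\quad(y\ge0). \tag{B1}$$

Also $\|u\|=\int\hat k\,g^*/X\,dt<\infty$. At small $t$ this follows from (9), and at large $t$ from the exponential decay of $\hat k$.

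### 2. Boundary value problem

We seek $r$ such that $U(s,y)=(T_yr)(s)$ satisfies

$$U(s,m(s))=\beta(s),\qquad \beta=u\,\mathbf 1_I. \tag{B2}$$

Written out, this condition is

$$r(s)=e^{\Lambda m(s)}\beta(s)-\sum_{n\ge1}\frac{m(s)^n}{n!}P^nr(s).$$

The right side involves $r$ only on $[0,s-\eta]$. It therefore defines a locally bounded $r$ successively on $[0,\eta)$, $[\eta,2\eta)$, and so on.

We claim that

$$0\le U(s,y)\le u(s)\qquad\text{whenever }y\ge m(s). \tag{B3}$$

We use induction over the same intervals. For fixed $s$,

$$\partial_yU=-\Lambda U+PU. \tag{B4}$$

The term $PU(s,y)$ involves only points $s'\le s-\eta$. If $y\ge m(s)$, then also $y\ge m(s')$, because $m$ increases. The induction hypothesis and (B1) give

$$0\le PU(s,y)\le Pu(s)\le\Lambda u(s).$$

The solution of the scalar equation (B4) starts at $\beta(s)\in[0,u(s)]$ and therefore remains in $[0,u(s)]$. This proves (B3).

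In particular $0\le U(\cdot,Y)\le u$. Thus $r=T_{-Y}U(\cdot,Y)$ is bounded and $\|r\|\le e^{2\Lambda Y}\|u\|$, so Eq. (A1) applies to it.

### 3. Bounds on the weight

Fix $t>0$ and write $X=X(t)$. By (B3),

$$\hat r(t)=e^{YX}\hat U(t,Y)\ge0 .$$

For an upper bound, let $V(s,y)=U(s,y)\mathbf 1_{\{y\ge m(s)\}}$, which is nonnegative. For $y\ge m(s)$ we have $PU=PV$, and elsewhere $V=0$ and $PV\ge0$. Integrating $\partial_y(e^{yX}U)$ from $m(s)$ to $Y$ with the help of (B4), we find

$$e^{YX}U(s,Y)\le e^{m(s)X}\beta(s)+\int_0^Ye^{yX}\big[(X-\Lambda)V+PV\big](s,y)\,dy .$$

Multiply by $e^{-st}$ and integrate over $s$. The last term vanishes, because $\widehat{PV}=(\Lambda-X)\hat V$. Using (9) and (B1), we obtain

$$0\le\hat r(t)\le\int_0^\infty u(s)\,e^{-st+m(s)X(t)}\,ds\le e^B\,\frac{\hat k(t/2)}{X(t/2)}\le\frac{3\omega e^Be^{-\omega t/4}}{X(t)}. \tag{B5}$$

The last step uses $\hat k(t/2)\le\frac32\omega e^{-\omega t/4}$ and the concavity bound $X(t/2)\ge X(t)/2$.

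### 4. Comparison

Subtracting the relations (A1) for the two media gives

$$\int_0^\infty\hat r(t)\,(C_2-C_1)(X(t),t)\,dt=\int_0^\infty\hat g(s)\big[U(s,\psi_2(s))-U(s,\psi_1(s))\big]ds. \tag{B6}$$

If $s\notin I$, then $m(s)=\psi_1(s)$. By (B2) and (B3), the bracket equals $U(s,\psi_2(s))\ge0$.

If $s\in I$, put $\Delta=\psi_1(s)-\psi_2(s)$. Here $U(s,\psi_2(s))=u(s)$ by (B2). By (B3), $U(s',m(s))\le u(s')$ for all $s'\le s$. Applying the positive operator $T_\Delta$ gives $U(s,\psi_1(s))\le T_\Delta u(s)$. By (B1), the bracket is at least

$$\int_0^\Delta T_yk(s)\,dy\ge0 .$$

For $\omega\le s\le2\omega$ and $y\le1/[8X(1/\omega)]$, inequality (8) applied to $\Sigma$ gives

$$T_yk(s)\ge\Pr(\Sigma_y\le\omega/2)\ge1-2yX(2/\omega)\ge1-4yX(1/\omega)\ge\tfrac12 .$$

The right side of (B6) is therefore at least one half of the left side of Eq. (10). By (B5), the left side of (B6) is at most one half of the right side of Eq. (10). This proves Eq. (10) in the present case.

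## Appendix C: Removing the truncation

For general $\psi_1,\psi_2,X\in\mathcal B$, restrict the three measures to $(1/n,\infty)$. For $n\ge n_0$ this gives nonzero finite measures, and functions $\psi_{i,n}\uparrow\psi_i$ and $X_n\uparrow X$. The first condition in (9) holds for them with the same $B$.

For $t\le1$ we have

$$X(t)-X_{n_0}(t)\le t\int_{(0,1/n_0]}v\,\pi(dv),\qquad X_{n_0}(t)\ge tX_{n_0}(1).$$

Hence $X_n\ge cX$ on $(0,1]$, with $c>0$ independent of $n$. On $[1,\infty)$ we have $X_n\ge X_{n_0}(1)$. The second condition in (9) thus holds as well, and Appendix B proves Eq. (10) for every $n\ge n_0$.

Realize the truncated process $S^{(n)}$ by deleting from $S$ the jumps of size at most $1/n$. The process $S$ is the sum of its jumps, and almost surely it has no jump at the fixed point $X(t)$. Therefore

$$S^{(n)}_{X_n(t)}\uparrow S_{X(t)}\qquad\text{almost surely.}$$

The function $g$, extended by zero, is right-continuous on the real line. By Eq. (7), $C_{i,n}(X_n(t),t)\to C_i(X(t),t)$ for every $t>0$.

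The integrands on the right of Eq. (10) are bounded by the integrable function $g^*(t)e^{-\omega t/4}/X_{n_0}(t)$. Dominated convergence on the right and Fatou's lemma on the left complete the proof of Theorem 1. ∎
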